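\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\KW}{\mathcal K_W}
\newcommand{\GW}{\mathcal G_W}
\newcommand{\CW}{\mathcal C_W}

\title[The half-rank threshold for generalised Killing spinors]
{A short proof of the half-rank threshold for generalised Killing spinors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C27, 53C42}
\keywords{Generalised Killing spinors, Gauss--Codazzi equations,
Clifford multiplication, Bianchi identity}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Forster and Lawn: on a
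connected Riemannian spin manifold of dimension $n\geq4$, if the
generalised Killing spinors of a symmetric endomorphism field $W$
span more than half of the spinor fibre, then the metric and $W$
are locally those of a Euclidean hypersurface. One Clifford
commutator gives a length identity relating the Gauss and Codazzi
defects. One contraction with the first Bianchi identity then
shows that both vanish for $n\geq5$, and for $n=4$ it is enough
that skew endomorphisms have even rank. The proof uses no spinor
weights, combinatorial estimates or classification results, and
the dimensions $7$, $11$ and $15$ need no special treatment.
It also yields a stronger pointwise statement, in which the
curvature endomorphisms are not required to have a common kernel.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M^n,g)$ be a Riemannian manifold and let $W$ be a field of
symmetric endomorphisms of $TM$. The fundamental theorem of
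hypersurfaces \cite[Chapter~VII, \S7]{KN} states that every point
of $M$ has a neighbourhood which immerses isometrically in
$\R^{n+1}$ with shape operator $W$ exactly when the Gauss and
Codazzi equations
\begin{align}
R(X,Y)Z&=g(WY,Z)\,WX-g(WX,Z)\,WY,
\label{eq:gauss}\\
(\nabla_XW)Y&=(\nabla_YW)X
\label{eq:codazzi}
\end{align}
hold. On such a hypersurface, the constant spinors of $\R^{n+1}$
induce solutions of the generalised Killing equation
\begin{equation}
\nabla^{\Sigma M}_X\psi=-\frac12\,WX\cdot\psi
\qquad\text{for all }X\in TM.
\label{eq:gks}
\end{equation}

The converse problem is to recover the immersion from solutions
of \eqref{eq:gks}. Friedrich \cite{Friedrich} showed that one
non-zero solution is enough on a surface. In dimension three,
Morel \cite{Morel} obtained the immersion from one solution
together with \eqref{eq:codazzi}, and Lawn--Roth \cite{LR}
obtained it from a solution for $W$ and a solution for $-W$.
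In general, one solution leads only to a Ricci-flat ambient
space with a parallel spinor. This space was constructed by
B\"ar--Gauduchon--Moroianu \cite{BGM} when $W$ is Codazzi, and by
Ammann--Moroianu--Moroianu \cite{AMM} when the data are real
analytic.

Forster--Lawn \cite{FL} determined how many solutions force the
Euclidean equations. For $M$ spin, let $\KW(M)$ be the complex
vector space of solutions of \eqref{eq:gks}, and let
$N=2^{\lfloor n/2\rfloor}$ be the rank of the complex spinor
bundle $\Sigma M$.

\begin{maintheorem}[Half-rank threshold {\cite[Theorem~A]{FL}}]
\label{thm:A}
Suppose that $(M^n,g)$ is a connected smooth Riemannian spin
manifold with $n\geq4$, and that $W$ is a smooth symmetric
endomorphism field with
\[
\dim_\C\KW(M)>N/2.
\]
Then \eqref{eq:gauss} and \eqref{eq:codazzi} hold on $M$.
In particular, $(M,g)$ admits local isometric immersions into
$\R^{n+1}$ with shape operator $W$.
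\end{maintheorem}

Their proof encodes the failure of \eqref{eq:gauss} and
\eqref{eq:codazzi} in a bivector of $T_pM\oplus\R$ and counts its
zero weights on a spin or half-spin module. For odd $n$, this
count needs an estimate of Littlewood--Offord type, which is
proved with antichains and is not strong enough for $n=7,11,15$.
In those dimensions they determine the extremal coefficients
case by case, classify the Lie algebra of bivectors annihilating
all solutions, and rule out a K\"ahler and a quaternionic
possibility separately. For real analytic data they give a second
proof, based on the extension theorems in \cite{AMM} and on Wang's
description \cite{Wang} of the holonomy groups with parallel
spinors.

We replace these arguments by two short computations at a point.
The solutions of \eqref{eq:gks} are the parallel sections of the
connection $\nabla^W_X=\nabla^{\Sigma M}_X+\frac12WX\cdot{}$,
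so they are annihilated by its curvature $R^W$.
Theorem~\ref{thm:A} is therefore a consequence of the following
statement.

\begin{maintheorem}[Pointwise threshold]
\label{thm:B}
Let $W$ be a smooth symmetric endomorphism field on a Riemannian
spin manifold $(M^n,g)$ with $n\geq4$, and let $p\in M$. If
\[
\dim_\C\ker R^W(X,Y)>N/2
\qquad\text{for all }X,Y\in T_pM,
\]
then \eqref{eq:gauss} and \eqref{eq:codazzi} hold at $p$.
\end{maintheorem}

Here the kernel may vary with $X$ and $Y$, whereas the argument
of \cite{FL} for $n=7,11,15$ uses a common kernel.

For the proof, we observe that the kernel of $R^W(X,Y)$ must meet
its own image under Clifford multiplication by any unit vector
$Z$. A spinor in the intersection is annihilated by the commutator
of $R^W(X,Y)$ with $Z$. Comparing the lengths of the two terms of
this commutator gives a quadratic identity for the defects in
\eqref{eq:gauss} and \eqref{eq:codazzi}. Contracting it produces a
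sum of squares with coefficients $n-4$ and $2$ which equals zero.

Several ingredients have earlier sources. We take from \cite{FL}
the formulation in terms of the two defects, the idea of combining
them by means of one extra direction, and the use of the Bianchi
identity to make them vanish. Dimension counts for a space of more
than half of all spinors under Clifford multiplication by a vector
were used by Alekseevsky--Cort\'es \cite[proof of Theorem~3]{AC}
and Figueroa-O'Farrill--Hustler \cite{FH}. They compare the image
of that space with its orthogonal complement, in order to produce
Killing vector fields. Our contraction uses a version of the
classical formula $\sum R_{ijkl}R_{kjil}=\frac12\sum R_{ijkl}^2$.
What we add is the commutator argument of Lemma~\ref{lem:length}
and the resulting identity in Lemma~\ref{lem:contraction}.

Section~\ref{sec:conventions} derives the curvature formula and
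the cyclic identities for the defects.
Section~\ref{sec:examples} recalls the examples which show that
the hypotheses are optimal; the proofs do not depend on it.
Section~\ref{sec:proof} proves both theorems.

\section{The modified connection and the two defects}
\label{sec:conventions}

\subsection{Clifford multiplication and common solutions}

Our sign conventions are
\[
R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]},
\qquad
X\cdot Y+Y\cdot X=-2g(X,Y).
\]
Real tangent vectors act on spinors by skew-Hermitian maps, so
\begin{equation}
|X\cdot\psi|=|X|\,|\psi|.
\label{eq:norm}
\end{equation}
For a skew endomorphism $A$ of $T_pM$ and an orthonormal basis
$e_1,\dots,e_n$, put
\[
\sigma(A):=\frac14\sum_ie_i\cdot Ae_i.
\]
The spin connection satisfies the Leibniz rule for Clifford
multiplication, and its curvature is $\sigma(R(X,Y))$
\cite[Chapter~II, \S4]{LM}. The Clifford relations give
$[u\cdot v,Z]=2g(u,Z)v-2g(v,Z)u$ for vectors $u,v,Z$.
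Since $A$ is skew, it follows that
\begin{equation}
[\sigma(A),Z]=AZ.
\label{eq:commutator}
\end{equation}

A $\nabla^W$-parallel section on a connected manifold is determined
by its value at any point $p$, and this value is annihilated by
the curvature. Thus, for connected $M$,
\begin{equation}
\dim_\C\ker R^W(X,Y)\geq\dim_\C\KW(M)
\qquad\text{for all }X,Y\in T_pM.
\label{eq:kernel}
\end{equation}

\subsection{The curvature formula and the cyclic identities}

Write $(W\wedge W)(X,Y)Z$ for the right-hand side of
\eqref{eq:gauss}. As in \cite{FL}, the Gauss and Codazzi defects
are
\[
\GW(X,Y):=R(X,Y)-(W\wedge W)(X,Y),
\qquad
\CW(X,Y):=(\nabla_XW)Y-(\nabla_YW)X.
\]
Both are alternating in $X,Y$. The first takes values in skew
endomorphisms and the second in vectors. The following facts are
standard; compare \cite[Sections~2 and~4]{FL}.

\begin{proposition}
\label{prop:curvature}
The curvature of $\nabla^W$ is Clifford multiplication by
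\begin{equation}
R^W(X,Y)=\sigma(\GW(X,Y))+\frac12\CW(X,Y).
\label{eq:curvature}
\end{equation}
Moreover, summing cyclically over $X,Y,Z$ gives
\begin{equation}
\sum_{\mathrm{cyc}}\GW(X,Y)Z=0,
\qquad
\sum_{\mathrm{cyc}}g(\CW(X,Y),Z)=0.
\label{eq:cyclic}
\end{equation}
\end{proposition}

\begin{proof}
By the Leibniz rule and the vanishing of torsion,
\[
R^W(X,Y)=\sigma(R(X,Y))+\frac12\CW(X,Y)
+\frac14\bigl(WX\cdot WY-WY\cdot WX\bigr).
\]
The definition of $\sigma$ shows that the last term is
$-\sigma((W\wedge W)(X,Y))$, which proves \eqref{eq:curvature}.

The cyclic sum of $R(X,Y)Z$ is zero by the first Bianchi identity.
In the cyclic sum of $(W\wedge W)(X,Y)Z$, the coefficient of $WX$
is $g(WY,Z)-g(WZ,Y)$. In the cyclic sum of $g(\CW(X,Y),Z)$, the
terms containing $\nabla_XW$ are
$g((\nabla_XW)Y,Z)-g((\nabla_XW)Z,Y)$. Both expressions vanish,
since $W$ and $\nabla_XW$ are symmetric. The remaining terms are
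their cyclic permutations.
\end{proof}

\section{The examples at half rank and in dimension three}
\label{sec:examples}

Both examples below are taken from \cite[Section~3]{FL}.

Let $Q$ be a non-flat hyperk\"ahler four-manifold. For $n=4$ take
$M=Q$ with $W=0$, and for $n\geq5$ take the hypersurface
$M=Q\times S^{n-4}$ of $Q\times\R^{n-3}$ with its shape operator.
The ambient parallel spinors induce $N/2$ independent solutions
of \eqref{eq:gks}, while $\GW$ restricts on $TQ$ to the curvature
of $Q$. By \eqref{eq:kernel}, the inequality must therefore be
strict in both theorems.

For $n=3$, take the Heisenberg group with a left-invariant
orthonormal frame in which $[e_1,e_2]=2e_3$ and $e_3$ is central.
With $W=\operatorname{diag}(1,1,-1)$ and
$e_1\cdot e_2\cdot e_3=\mathrm{id}$, every left-invariant spinor
solves \eqref{eq:gks}, so $\dim_\C\KW(M)=N$. Nevertheless
$\CW(e_1,e_2)=4e_3$. Hence neither theorem holds in dimension
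three.

\section{Pointwise rigidity and the proof of the threshold}
\label{sec:proof}

Fix $p\in M$ and write $E=T_pM$.

\subsection{A commutator and a length identity}

This is the only step in which the bound $N/2$ is used.

\begin{lemma}[Length identity]
\label{lem:length}
Let $A$ be a skew endomorphism of $E$, let $c\in E$, and suppose
that the kernel of $P=\sigma(A)+\frac12c$ on $\Sigma_pM$ has
complex dimension greater than $N/2$. Then
\[
|AZ|^2+g(c,Z)^2=|c|^2|Z|^2
\qquad\text{for all }Z\in E.
\]
\end{lemma}

\begin{proof}
We may assume $|Z|=1$. Clifford multiplication by $Z$ is
invertible, so the kernels of $P$ and $P\cdot Z$ both have
dimension greater than $N/2$. They therefore contain a common
spinor $\psi\neq0$. The vector $c':=c-g(c,Z)Z$ is orthogonal to
$Z$, so $\frac12[c,Z]=c'\cdot Z$. With \eqref{eq:commutator}, this
gives
\[
0=[P,Z]\cdot\psi=(AZ)\cdot\psi+c'\cdot Z\cdot\psi.
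\]
By \eqref{eq:norm}, the two terms on the right have lengths
$|AZ|\,|\psi|$ and $|c'|\,|\psi|$. Hence
$|AZ|^2=|c'|^2=|c|^2-g(c,Z)^2$.
\end{proof}

\subsection{Contracting with the Bianchi identity}

Assume from now on that $\dim_\C\ker R^W(X,Y)>N/2$ for all
$X,Y\in E$. We collect the defects in one trilinear map with
values in the orthogonal sum $E\oplus\R$:
\[
T(X,Y)Z:=\bigl(\GW(X,Y)Z,\ g(\CW(X,Y),Z)\bigr).
\]
It is alternating in $X,Y$, and its cyclic sum is zero by
\eqref{eq:cyclic}. Applying Lemma~\ref{lem:length} to
\eqref{eq:curvature} gives
\begin{equation}
|T(X,Y)Z|^2=|\CW(X,Y)|^2\,|Z|^2.
\label{eq:conformal}
\end{equation}
In an orthonormal basis of $E$, write $T_{ijk}=T(e_i,e_j)e_k$ and
$C_{ij}=\CW(e_i,e_j)$. All indices run independently from $1$
to $n$.

\begin{lemma}[Contracted identity]
\label{lem:contraction}
We have
\begin{equation}
(n-4)\sum_{i,j}|C_{ij}|^2
+2\sum_j\Bigl|\sum_iT_{iji}\Bigr|^2=0.
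\label{eq:squares}
\end{equation}
\end{lemma}

\begin{proof}
We compute $\langle T_{ijk},T_{kji}\rangle$ in two ways.
Polarising \eqref{eq:conformal} first in $Z$ and then in $X$ gives
\begin{multline*}
\langle T(X,Y)Z,T(X',Y)Z'\rangle
+\langle T(X,Y)Z',T(X',Y)Z\rangle\\
=2\,g(\CW(X,Y),\CW(X',Y))\,g(Z,Z').
\end{multline*}
For $X=Z'=e_i$, $Y=e_j$ and $X'=Z=e_k$, this reads
\begin{equation}
\langle T_{ijk},T_{kji}\rangle+\langle T_{iji},T_{kjk}\rangle
=2\delta_{ik}|C_{ij}|^2.
\label{eq:first}
\end{equation}
On the other hand, the cyclic identity gives
$T_{ijk}-T_{kji}=T_{ijk}+T_{jki}=-T_{kij}$. Taking squared lengths
and using \eqref{eq:conformal}, we find
\begin{equation}
2\langle T_{ijk},T_{kji}\rangle
=|C_{ij}|^2+|C_{kj}|^2-|C_{ki}|^2.
\label{eq:second}
\end{equation}
Put $S=\sum_{i,j}|C_{ij}|^2$. The sum of the right-hand side of
\eqref{eq:second} over $i,j,k$ is $nS+nS-nS=nS$. Summing
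\eqref{eq:first} over $i,j,k$ therefore gives
\[
\frac n2\,S+\sum_j\Bigl|\sum_iT_{iji}\Bigr|^2=2S,
\]
which is \eqref{eq:squares}.
\end{proof}

\subsection{Vanishing of the defects}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
If $n\geq5$, then \eqref{eq:squares} gives $\CW=0$ at $p$.
If $n=4$, suppose that $c=\CW(X,Y)$ is non-zero for some
$X,Y\in E$. By \eqref{eq:conformal},
\[
|\GW(X,Y)Z|^2=|c|^2|Z|^2-g(c,Z)^2,
\]
so the kernel of $\GW(X,Y)$ is exactly the line $\R c$. This skew
endomorphism then has rank three, which is impossible.
Thus $\CW=0$ at $p$ for every $n\geq4$. Now \eqref{eq:conformal}
gives $T=0$, and so $\GW=0$ at $p$ as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By \eqref{eq:kernel}, the hypothesis of Theorem~\ref{thm:B} is
satisfied at every point. Hence \eqref{eq:gauss} and
\eqref{eq:codazzi} hold on $M$, and the fundamental theorem of
hypersurfaces provides the local immersions.
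\end{proof}

\section*{AI use}

The argument and the text of this note were produced by a large
language model. No step of the proofs relies on machine
computation.

\end{document}
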